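\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[Many bubbles with variable intensities]{Solutions with arbitrarily many bubbles for a Liouville type equation with variable intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct solutions of $-\Delta u=\rho^2(e^u-\tau e^{-\ga u})$ with $m$ positive and $n$ negative bubbles in a smooth bounded planar domain. Apart from finitely many resonant values of $\ga$, they exist in every multiply connected domain, and they exist in every simply connected domain if and only if $(m-n/\ga)^2<m+n/\ga^2$. Solutions with the same masses are obtained for all $\ga$ if the domain has a hole, and in every domain if $\ga=1$ and $|m-n|\le1$. For $\ga=1$ and a generic domain their bubbles concentrate at distinct points.
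\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Om\subset\rr^2=\cc$ be a smooth bounded domain and let $\ga,\tau>0$. We study, as $\rho\to0$, the problem
\begin{equation}\label{p}
-\Delta u=\rho^2(e^u-\tau e^{-\ga u})\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om .
\end{equation}
It describes the blow-up regime of Neri's mean field equation \cite{Neri} for a turbulent Euler flow whose vortices have intensities $1$ and $-\ga$. For $\ga=1$ it is the sinh-Poisson equation.

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Dirichlet Green's function, $h(x)=H(x,x)$ the Robin function, and $\cF_N\Om$ the set of $N$-tuples of distinct points of $\Om$. For $\Ga\in(\rr\setminus\{0\})^N$ and $\xi\in\cF_N\Om$ we set
\begin{gather*}
\cH_\Ga(\xi)=\sum_i\Ga_i^2h(\xi_i)+\sum_{i\ne j}\Ga_i\Ga_jG(\xi_i,\xi_j),\\
R_i(x)=\Ga_iH(x,\xi_i)+\sum_{j\ne i}\Ga_jG(x,\xi_j).
\end{gather*}
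Thus $\cH_\Ga$ is the Kirchhoff--Routh Hamiltonian, and $\nabla_{\xi_i}\cH_\Ga=2\Ga_i\nabla R_i(\xi_i)$.

Pistoia and Ricciardi \cite{PR} proved that \eqref{p} has $\mathrm{cat}(\cF_2\Om)$ solutions with one positive and one negative bubble, extending the result of Bartolucci and Pistoia \cite{BP} for $\ga=1$. With more bubbles, $\cH_\Ga$ is unbounded from above and from below, and finding its critical points becomes the main difficulty. Bartsch, Pistoia and Weth \cite{BPW} treated $\Ga_i=(-1)^i$ for all $N$ in axially symmetric domains. For general domains they considered $N=3,4$; the proof was completed, and extended to other alternating strengths, by Bartsch and Pistoia \cite{BaPi}. To our knowledge the case $N\ge5$ has remained open. Kuhl \cite{Kuhl} allows any $N$, but one of his assumptions is $\sum_{i\in I}\Ga_i^2>\sum_{i\ne j\in I}|\Ga_i\Ga_j|$ for every set $I$ of indices, which fails as soon as two vortices have the same strength. Other constructions for \eqref{p} concern towers of bubbles in symmetric domains \cite{GP,PR2} or domains with shrinking holes \cite{Fig}.

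To state our results, fix $m,n\ge1$ and put $N=m+n$ and
$$
\Ga_+=1,\quad\Ga_-=-1/\ga,\qquad\kappa_+=1,\quad\kappa_-=\tau\ga,\qquad n_+=m,\quad n_-=n.
$$
When dealing with \eqref{p} we choose signs $\sigma_1,\dots,\sigma_N$, exactly $m$ of which are $+$, and write $\Ga_i=\Ga_{\sigma_i}$, $\kappa_i=\kappa_{\sigma_i}$. Solutions $u_\rho$ are said to be of \emph{type $(m,n)$} if every sequence $\rho\to0$ has a subsequence along which, for some $\xi\in\cF_N\Om$,
\begin{equation}\label{type}
u_\rho\to8\pi\sum_i\Ga_iG(\cdot,\xi_i),\qquad
\kappa_\pm\rho^2e^{u_\rho/\Ga_\pm}\rightharpoonup8\pi\sum_{\sigma_i=\pm}\de_{\xi_i},
\end{equation}
in $C^1_{\rm loc}(\Om\setminus\{\xi_1,\dots,\xi_N\})$ and as measures on $\overline\Om$, respectively. Let
$$
Q_\ga(k,l)=\Big(k-\frac l\ga\Big)^2-k-\frac l{\ga^2}.
$$
We call $\ga$ \emph{non-resonant} if $Q_\ga(k,l)\ne0$ for all integers $0\le k\le m$, $0\le l\le n$ with $k+l\ge2$. This excludes finitely many values of $\ga$, each rational or quadratic irrational.

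\begin{thm}\label{thm:main}
Let $m,n\ge1$.
\begin{enumerate}
\item[(i)] If $\Om$ is simply connected, $\ga$ is non-resonant and $Q_\ga(m,n)<0$, then for all small $\rho$ problem \eqref{p} has at least two solutions of type $(m,n)$.
\item[(ii)] If $\Om$ is not simply connected and $\ga$ is non-resonant, then for all small $\rho$ problem \eqref{p} has a solution of type $(m,n)$, and at least two if $\Om$ has exactly one hole.
\item[(iii)] If $\Om$ is a disc and $Q_\ga(m,n)\ge0$, then no sequence of solutions is of type $(m,n)$, whether or not $\ga$ is resonant.
\end{enumerate}
The solutions in \textup{(i)} and \textup{(ii)} have the form $W+\phi$, where $W$ is the sum of $N$ bubbles in \eqref{ans} and $\|\phi\|_{H_0^1}=O(\rho^{1-\eps})$ for every $\eps>0$.
\end{thm}

For $n=1$ the inequality $Q_\ga(m,1)<0$ reads $(m-1)\ga<2$ and implies non-resonance, so that (i) and (iii) leave no gap. For $m=n=1$, part (i) gives the $\mathrm{cat}(\cF_2\Om)=2$ solutions of \cite{PR}; we do not recover the category bound for domains with holes.

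At a resonant value the vortices can collide with bounded energy. This happens for $\ga=1$ as soon as $\max\{m,n\}\ge3$, since $Q_1(3,1)=Q_1(1,3)=0$. Our second result covers such cases by a min-max argument for \eqref{p} itself.

\begin{thm}\label{thm:res}
Let $m,n\ge1$ and assume one of the following:
\begin{enumerate}
\item[(a)] $\Om$ is not simply connected, and $\ga>0$ is arbitrary;
\item[(b)] $\ga=1$ and $|m-n|\le1$, and $\Om$ is arbitrary.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[(i)] For all small $\rho$ problem \eqref{p} has a sign-changing solution $u_\rho$, and
$$
\rho^2\int_\Om e^{u_\rho}\to8\pi m,\qquad\tau\rho^2\int_\Om e^{-\ga u_\rho}\to\frac{8\pi n}\ga .
$$
\item[(ii)] If $\ga=1$, then along subsequences $u_\rho\to8\pi\sum_jq_jG(\cdot,\xi_j)$, where the $q_j$ are non-zero integers, $\sum q_j=m-n$, $\sum q_j^2=m+n$, and $\xi$ is a critical point of $\cH_q$.
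\item[(iii)] If $\ga=1$ and $\Om$ belongs to a certain residual set of domains in the $C^\infty$ topology, independent of $m,n,\tau$, then $u_\rho$ is of type $(m,n)$.
\end{enumerate}
\end{thm}

In particular, in a generic domain the Hamiltonian with $\Ga_i=(-1)^i$ has a critical point for every $N$.

Theorem~\ref{thm:main} rests on a result for arbitrary strengths. For $I\subset\{1,\dots,N\}$ let $Q_I=\sum_{i\ne j\in I}\Ga_i\Ga_j$, and let $Q=Q_{\{1,\dots,N\}}$. For the strengths above, $Q_I=Q_\ga(k,l)$ if $I$ contains $k$ positive and $l$ negative vortices.

\begin{thm}\label{thm:ham}
Let $N\ge2$, $\Ga\in(\rr\setminus\{0\})^N$, and let $g$ be the number of holes of $\Om$.
\begin{enumerate}
\item[(i)] Assume that $Q_I\ne0$ whenever $|I|\ge2$ and, if $g=0$, that $Q<0$. Then there is a compact set $\mathcal K\subset\cF_N\Om$ such that $\cH_\Ga$, and every smooth function sufficiently $C^1$-close to it on $\mathcal K$, has a critical point in $\mathcal K$. If $g\le1$, it has in $\mathcal K$ either two critical points at different levels or infinitely many critical points.
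\item[(ii)] If $\Om$ is a disc and $Q\ge0$, then $\cH_\Ga$ has no critical point.
\item[(iii)] The assumption $Q_I\ne0$ cannot be dropped. If $\Om$ is a disc, $\Ga=(1,1,1,-\frac12,-t)$ and $t-\frac35>0$ is small, then $Q<0$ but $\cH_\Ga$ has no critical point.
\end{enumerate}
\end{thm}

Part (i) removes the additional restrictions on $\Ga$ in \cite{BaPi,Kuhl}. Kuhl had suggested that the assumption quoted above might be unnecessary. The condition $Q_I\ne0$ appears in \cite{Kuhl}, and on closed surfaces in \cite{ABF}. In the disc we find the degree $\pm(N-2)!$, which matches O'Neil's count \cite{ON} of equilibria in the plane when $Q=0$.

Some questions remain open. In simply connected domains we do not treat resonant $\ga$ outside case (b). In Theorem~\ref{thm:res} we do not exclude that several bubbles concentrate at one point when $\ga\ne1$ or the domain is not generic. The example in Theorem~\ref{thm:ham}--(iii) has three different strengths, so it decides neither question.

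Sections~\ref{sec:ansatz} and \ref{sec:red} carry out the reduction of \cite{EGP,BP,PR} with $N$ bubbles. Theorems~\ref{thm:ham} and \ref{thm:main} are proved in Section~\ref{sec:ham}, and Theorem~\ref{thm:res} in Section~\ref{sec:res}. The blow-up analysis is in the Appendix.

\section{Ansatz and basic estimates}\label{sec:ansatz}

We write $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and $\|u\|$ for the scalar product and norm of $H_0^1(\Om)$. We denote by $P$ the projection of $H^1(\Om)$ onto $H_0^1(\Om)$ and by $i^*$ the inverse of $-\Delta$, which is bounded from $L^p$ to $H^1_0$ for $p>1$. We shall often use the Moser--Trudinger inequality \cite{Moser}
\begin{equation}\label{MT}
\log\int_\Om e^u\le\frac{\|u\|^2}{16\pi}+C,\qquad u\in H_0^1(\Om).
\end{equation}
Let $f_\rho(t)=\rho^2(e^t-\tau e^{-\ga t})$. The solutions of \eqref{p} are the critical points of
$$
J_\rho(u)=\frac12\|u\|^2-\rho^2\sum_\pm\Ga_\pm^2\kappa_\pm\int_\Om e^{u/\Ga_\pm}.
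$$
All estimates for the reduction are uniform for $\xi$ in compact subsets of $\cF_N\Om$, and $\eps>0$ is arbitrarily small. We look for $u=W+\phi$, where
\begin{equation}\label{ans}
W=\sum_i\Ga_iPw_i,\qquad w_i=\log\frac{8\de_i^2}{(\de_i^2+|x-\xi_i|^2)^2},\qquad8\de_i^2=\kappa_i\rho^2e^{8\pi R_i(\xi_i)/\Ga_i}.
\end{equation}
By the maximum principle, $Pw_i=w_i-\log(8\de_i^2)+8\pi H(\cdot,\xi_i)+O(\rho^2)$. Hence, near $\xi_i$,
$$
\kappa_i\rho^2e^{W/\Ga_i}=e^{w_i}\exp\Big\{\frac{8\pi}{\Ga_i}\big(R_i(x)-R_i(\xi_i)\big)+O(\rho^2)\Big\},
$$
while the other exponential is $O(\rho^2)$. With $s_i=\rho+|x-\xi_i|$ we obtain, in all of $\Om$,
\begin{equation}\label{err}
\begin{gathered}
E:=\Delta W+f_\rho(W)=8\pi\sum_ie^{w_i}\nabla R_i(\xi_i)\cdot(x-\xi_i)+O\Big(\sum_i\rho^2s_i^{-2}\Big),\\
f_\rho'(W)=\sum_ie^{w_i}+O\Big(\sum_i\rho^2s_i^{-3}\Big).
\end{gathered}
\end{equation}
Note that $\|e^{w_i}\|_p=O(\rho^{2/p-2})$ and $\|E\|_p+\|\rho^2s_i^{-3}\|_p=O(\rho^{2/p-1})$ for $p\ge1$.

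For $k=1,2$ let
$$
\psi_{ik}=\frac{4(x-\xi_i)_k}{\de_i^2+|x-\xi_i|^2},\qquad\psi_{i0}=\frac{\de_i^2-|x-\xi_i|^2}{\de_i^2+|x-\xi_i|^2},
$$
and $Z_{ik}=P\psi_{ik}$, $Z_{i0}=P\psi_{i0}$. All the functions $\psi$ with first index $i$ solve $-\Delta\psi=e^{w_i}\psi$. Moreover $Z_{ik}=\psi_{ik}+O(1)$, $Z_{i0}=\psi_{i0}+1+O(\rho^2)$, $\|Z_{i0}\|=O(1)$, and for $k,l=1,2$ and some constant $c_0>0$
\begin{equation}\label{gram}
\langle Z_{ik},Z_{jl}\rangle=c_0\de_i^{-2}\de_{ij}\de_{kl}+O(\rho^{-1}).
\end{equation}
Let $K$ be the span of the $Z_{ik}$ with $k=1,2$, and let $\Pi,\Pi^\perp$ be the projections onto $K,K^\perp$. By \eqref{err}, $|f_\rho'(W)Z_{ik}-e^{w_i}\psi_{ik}|\le C\sum_je^{w_j}$. Therefore
\begin{equation}\label{orth}
\int_\Om f_\rho'(W)\phi Z_{ik}=O(\rho^{-\eps}\|\phi\|)\qquad\hbox{for }\phi\in K^\perp,\ k=1,2.
\end{equation}

\section{The finite dimensional reduction}\label{sec:red}

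This section is devoted to the following statement.

\begin{prop}\label{prop:red}
For small $\rho$ there is $\phi\in K^\perp$, depending smoothly on $\xi$, such that $\|\phi\|=O(\rho^{1-\eps})$ and $\nabla J_\rho(W+\phi)\in K$. The map $\xi\mapsto W+\phi$ is an immersion. The critical points of $\widetilde J_\rho(\xi)=J_\rho(W+\phi)$ yield solutions of \eqref{p}, and $\nabla\widetilde J_\rho\to-32\pi^2\nabla\cH_\Ga$ locally uniformly.
\end{prop}

We begin with the linear theory, following \cite{EGP}.

\begin{lemma}\label{lem:lin}
The operator $\mathcal L\phi=\Pi^\perp(\phi-i^*[f_\rho'(W)\phi])$ on $K^\perp$ satisfies $\|\mathcal L\phi\|\ge c\|\phi\|/|\log\rho|$ for small $\rho$.
\end{lemma}

\begin{proof}
Suppose that $\|\phi\|=1$ and $|\log\rho|\,\|\mathcal L\phi\|\to0$ along a sequence $\rho\to0$. By \eqref{err}--\eqref{orth}, the function $v=\phi-i^*[\sum_je^{w_j}\phi]$ satisfies $|\log\rho|\,\|v\|\to0$. Testing $v$ with $\phi$ gives $\sum_j\int e^{w_j}\phi^2\to1$.

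After stereographic projection, the functions $\phi(\xi_j+\de_jy)$ are bounded in $H^1(S^2)$. Along a subsequence they converge in $L^2(S^2)$ to solutions of $-\Delta\hat\phi=8(1+|y|^2)^{-2}\hat\phi$, that is, to spherical harmonics of degree one. Since $\phi\in K^\perp$, the limits are $\alpha_j\frac{1-|y|^2}{1+|y|^2}$, and the $\alpha_j$ are not all zero.

Testing $v$ with $Z_{i0}$ gives $|\log\rho|\int e^{w_i}\phi\to0$. Testing with $Pw_i$, whose norm is $O(|\log\rho|^{1/2})$, we then obtain
$$
\alpha_i\int_{\rr^2}\frac{1-|y|^2}{(1+|y|^2)^3}\log(1+|y|^2)\,dy=0
$$
for every $i$. The integral equals $-\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $\mathcal N(\phi)=f_\rho(W+\phi)-f_\rho(W)-f_\rho'(W)\phi$. We have $\rho^2(e^W+e^{-\ga W})\le C\sum_ie^{w_i}$. By H\"older's inequality and \eqref{MT}, for $p$ close to $1$ and $\|\phi\|,\|\phi'\|\le1$,
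$$
\|\mathcal N(\phi)-\mathcal N(\phi')\|_p\le C\rho^{-\eps}(\|\phi\|+\|\phi'\|)\|\phi-\phi'\|.
$$
The operator $\mathcal L$ is Fredholm of index zero, hence invertible by Lemma~\ref{lem:lin}. So $\phi\mapsto\mathcal L^{-1}\Pi^\perp i^*[E+\mathcal N(\phi)]$ is a contraction of the ball of radius $\rho^{1/2}$ in $K^\perp$. Its fixed point is $O(\rho^{1-\eps})$, and it is smooth in $\xi$ by the implicit function theorem.

Let $u=W+\phi$ and $\nabla J_\rho(u)=\sum c_{jl}Z_{jl}$. We use \eqref{err}, \eqref{orth} and the identity $\int_{\rr^2}e^{w_i}(x-\xi_i)_l\psi_{ik}=8\pi\de_{kl}$ to find
$$
\langle\nabla J_\rho(u),Z_{ik}\rangle=-\int_\Om\big(E+f_\rho'(W)\phi+\mathcal N(\phi)\big)Z_{ik}=-64\pi^2\partial_kR_i(\xi_i)+O(\rho^{1-\eps}).
$$
In particular $c_{jl}=O(\rho^2)$. Next, $\|\partial_{\xi_{ik}}W-\Ga_iZ_{ik}\|=O(1)$ and $\langle Z_{jl},\partial_{\xi_{ik}}\phi\rangle=-\langle\partial_{\xi_{ik}}Z_{jl},\phi\rangle=O(\rho^{-1-\eps})$. Thus
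$$
\langle Z_{jl},\partial_{\xi_{ik}}u\rangle=\Ga_i\langle Z_{jl},Z_{ik}\rangle+O(\rho^{-1-\eps}).
$$
By \eqref{gram} this matrix is invertible. Hence $\xi\mapsto u$ is an immersion, and $\nabla\widetilde J_\rho=0$ forces all $c_{jl}$ to vanish. Finally,
$$
\partial_{\xi_{ik}}\widetilde J_\rho=-64\pi^2\Ga_i\partial_kR_i(\xi_i)+O(\rho^{1-\eps})=-32\pi^2\partial_{\xi_{ik}}\cH_\Ga+O(\rho^{1-\eps}).\qedhere
$$
\end{proof}

\section{The reduced problem}\label{sec:ham}

Here $\Ga$ is arbitrary, and we write $\cF=\cF_N\Om$. The idea is to compute a degree by making the interaction coefficients complex, so that a homotopy can go around the resonances. For a complex symmetric array $a=(a_{ij})_{i\ne j}$ we put $a_I=\sum_{i\ne j\in I}a_{ij}$ and define a vector field $X^a$ on $\cF\subset\cc^N$ by
$$
X_i^a(x)=\Ga_i^2\nabla h(x_i)+2\sum_{j\ne i}a_{ij}\nabla_1G(x_i,x_j).
$$
It is a gradient if $a$ is real, and it equals $\nabla\cH_\Ga$ if $a_{ij}=\Ga_i\Ga_j$. If $\Om$ is a disc or an annulus centred at $0$, then $S^1$ acts freely on $\cF$ by rotations, and $X^a$ induces a vector field on $\cF/S^1$. By the \emph{total index} of a vector field with compact zero set we mean its Poincar\'e--Hopf index.

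\begin{prop}\label{prop:deg}
Under the assumptions of Theorem~\ref{thm:ham}--\textup{(i)}, the total index of $-\nabla\cH_\Ga$ on $\cF$ is $\prod_{j=0}^{N-1}(1-g-j)$. On $\cF/S^1$ it is $(-1)^N(N-2)!$ for a disc and $(-1)^{N-1}(N-1)!$ for an annulus.
\end{prop}

Let $d_y=\dist(y,\partial\Om)$ and $d(x)=\min\{d_{x_i},|x_i-x_j|:i\ne j\}$. We use the standard estimates $|\nabla_1G(x,y)|\le C/|x-y|$ and $|\nabla_1H(x,y)|\le C/d_x$. We also use that $H(x,y)-\frac1{2\pi}\log|x^*-y|$ has bounded gradient near $\partial\Om$, where $x^*$ is the reflection of $x$ at $\partial\Om$; see \cite[Section~2]{BaPi}.

\begin{lemma}\label{lem:grad}
Let $a^k\to a$, where $a_I\ne0$ whenever $|I|\ge2$, and let $d(x^k)\to0$. If $a$ is real, or if the points $x_i^k$ stay away from $\partial\Om$, then $\liminf d(x^k)|X^{a^k}(x^k)|>0$.
\end{lemma}

\begin{proof}
Suppose not. We pass to a subsequence and rescale by $d(x^k)$ around a point $x_{i_0}^k$ involved in the minimum defining $d(x^k)$. Let $I$ be the set of indices whose rescaled points remain bounded. These converge to distinct points $y_i$ of the limit domain, which is the plane or a half-plane. The other points contribute $o(1)$ to $d(x^k)X_i^{a^k}$ for $i\in I$. Hence $(y_i)_{i\in I}$ is a zero of the analogous field $Y$ of the limit domain.

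In the plane we have $|I|\ge2$ and $Y_i=-\frac1\pi\sum_{j\in I\setminus\{i\}}a_{ij}/(\bar y_i-\bar y_j)$. Therefore $\sum\bar y_iY_i=-a_I/2\pi\ne0$.

In the half-plane $\{\mathrm{Im}\,y>0\}$ the array $a$ is real. The Green's function is invariant under dilations, and the Robin function is $\frac1{2\pi}\log(2\,\mathrm{Im}\,y)$. Therefore $\sum y_i\cdot Y_i=\frac1{2\pi}\sum_{i\in I}\Ga_i^2\ne0$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:complex}
For small $\eps_1>0$ let $\mathcal A$ be the set of complex arrays with $|a_{ij}|<\eps_1$ and $a_I\ne0$ for $|I|\ge2$. For the disc we also require $\mathrm{Re}\,a_{\{1,\dots,N\}}<0$. As $a$ ranges over a compact subset of $\mathcal A$, the zeros of $X^a$ stay in a compact subset of $\cF$. For a disc or an annulus, the same holds for the induced field on $\cF/S^1$.
\end{lemma}

\begin{proof}
We consider the solutions of $X^a(x)=\sqrt{-1}\,\la x$ with $\la\in\rr$, where $\la=0$ unless we work on $\cF/S^1$. Let $\nu$ be a smooth extension of the outer normal to $\overline\Om$, chosen radial for a disc or an annulus. Then $\nabla h(y)\cdot\nu(y)\le-c/d_y+C$. In $\sum_iX_i^a\cdot\nu(x_i)$ the singular parts of the interactions combine into the bounded quotients $(\nu(x_i)-\nu(x_j))/(x_i-x_j)$. Hence
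$$
0=\sum_iX_i^a\cdot\nu(x_i)\le-(c-C\eps_1)\sum_i\frac1{d_{x_i}}+C,
$$
and the points stay away from $\partial\Om$. It follows that
$$
\sqrt{-1}\,\la|x|^2=\sum_i\bar x_iX_i^a=-\frac1{2\pi}a_{\{1,\dots,N\}}+O(|x|).
$$
In the disc, the real part of this identity gives $|x|\ge c$. In the annulus this bound is obvious. So $\la$ and $X^a(x)$ are bounded, and Lemma~\ref{lem:grad} gives $d(x)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
We first deform $a_{ij}=\Ga_i\Ga_j$ to $t\Ga_i\Ga_j$ with $t>0$ small. The zeros stay in a compact set by Lemma~\ref{lem:grad}. This is also true on $\cF/S^1$, because an invariant gradient is orthogonal to the orbits.

The set $\mathcal A$ is an open convex set with finitely many complex hyperplanes removed, so it is connected. Within $\mathcal A$ we join $(t\Ga_i\Ga_j)$ to the array with all entries equal to $-t$. By Lemma~\ref{lem:complex} the total index does not change.

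At the endpoint, $-X^a$ is the gradient of $-\sum\Ga_i^2h(x_i)+t\sum_{i\ne j}G(x_i,x_j)$, which tends to $+\infty$ as $d(x)\to0$. The total index is therefore the Euler characteristic of $\cF$, or of $\cF/S^1$. Forgetting one point at a time gives fibrations \cite{FN}, whence $\chi(\cF_k\Om)=\prod_{j<k}(\chi(\Om)-j)$. Finally, $\cF/S^1$ is homotopy equivalent to $\cF_{N-2}(\cc\setminus\{0,1\})$ for the disc and to $\cF_{N-1}(\cc\setminus\{0,1\})$ for the annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Proof of (i). Call a smooth function $\mathcal E$ on $\cF$ \emph{tame} if, for some $c>0$, we have $d|\nabla\mathcal E|\ge c$ wherever $d\le c$. By Lemma~\ref{lem:grad}, $-\cH_\Ga$ is tame. The metric $|dx|/d(x)$ is complete. In an equivalent smooth metric, a tame function satisfies the Palais--Smale condition and has a compact critical set. Hence the rational homology
$$
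C_*(\mathcal E)=H_*(\cF,\{\mathcal E\le-b\})
$$
is independent of $b$ for large $b$, and it vanishes if $\mathcal E$ has no critical point.

If two tame functions differ by a bounded function, their sublevels are interlaced. The inclusions then induce an isomorphism of the groups $C_*$, compatible with cap products by $H^*(\cF)$. A compactly supported Morse perturbation shows that $C_*(\mathcal E)$ is finite dimensional and that its Euler characteristic is the total index of $\nabla\mathcal E$. The same facts hold on $\cF/S^1$.

If $g\ge2$, Proposition~\ref{prop:deg} gives $C_*(-\cH_\Ga)\ne0$. Suppose next that $\Om$ is a disc or an annulus. The map $\arg(x_2-x_1)$ gives $\cF\cong S^1\times\cF/S^1$. So $C_*(-\cH_\Ga)$ is the tensor product of $H_*(S^1)$ with the corresponding group on $\cF/S^1$, which is non-zero by Proposition~\ref{prop:deg}. Thus
\begin{equation}\label{cap}
\alpha\cap\vartheta\ne0\qquad\hbox{for some }\alpha\in C_*(-\cH_\Ga),\ \vartheta\in H^1(\cF).
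\end{equation}
Any domain with $g\le1$ is the image of a disc or an annulus under a conformal map $\varphi$, which extends to a diffeomorphism of the closures. Pulling back by $\varphi$ preserves tameness and changes the Hamiltonian by the bounded function $\frac1{2\pi}\sum\Ga_i^2\log|\varphi'(x_i)|$. So \eqref{cap} holds whenever $g\le1$.

Now let $c$ be a tameness constant of $-\cH_\Ga$, let $\mathcal K=\{d\ge c/2\}$, and let $F$ be $C^1$-close to $\cH_\Ga$ on $\mathcal K$. With a fixed cut-off we obtain a tame function $\mathcal E$ which equals $-F$ on $\{d\ge c\}$, equals $-\cH_\Ga$ outside $\mathcal K$, and has no critical point in $\{d\le c\}$. Since $C_*(\mathcal E)\cong C_*(-\cH_\Ga)\ne0$, the function $F$ has a critical point in $\mathcal K$. If $g\le1$, the min-max values of $\alpha$ and $\alpha\cap\vartheta$ are critical. By the Ljusternik--Schnirelmann principle \cite[Chapter~II]{Chang}, either they differ or the critical set is infinite.

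Proof of (ii). In the unit disc, $z\in\cF$ is a critical point if and only if
\begin{equation}\label{disc}
\sum_{j\ne i}\frac{\Ga_j}{z_i-z_j}+V_0(z_i)=0\quad\hbox{for all }i,
\end{equation}
where $V_0(z)=\sum_{l\ge1}\bar c_lz^{l-1}$ and $c_l=\sum_j\Ga_jz_j^l$. Multiplying by $\Ga_iz_i$ and summing, we get
\begin{equation}\label{poh}
Q=-2\sum_{l\ge1}|c_l|^2.
\end{equation}
Some $z_j$ is non-zero, so the $c_l$ cannot all vanish, by Vandermonde's determinant. Hence $Q<0$.

Proof of (iii). Here $Q=3-5t$. Suppose that critical points exist along a sequence $t\downarrow3/5$. By \eqref{poh}, $V_0\to0$ locally uniformly, and any limit of $\sum\Ga_j\de_{z_j}$ is supported at $0$. No non-empty subfamily of $(1,1,1,-\frac12,-\frac35)$ has zero sum, so all $z_j$ tend to $0$.

Let $p(z)=(z-z_1)(z-z_2)(z-z_3)$ and $V(z)=(z-z_5)V_0(z)-t$. Equations \eqref{disc} for $i=1,2,3$ say that
\begin{equation}\label{ode}
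(z-z_4)(z-z_5)p''+\big[2(z-z_4)V-(z-z_5)\big]p'=Ap
\end{equation}
for some function $A$ holomorphic in the disc. On $|z|=1/2$, and hence inside this circle, $A$ converges uniformly to a constant. The equation for $i=4$ reads $(z_4-z_5)p'(z_4)=-V(z_4)p(z_4)$. Evaluating \eqref{ode} and its derivative at $z_4$, we find
$$
A(z_4)=V(z_4),\qquad(z_4-z_5)A'(z_4)=V(z_4)\big(1-V(z_4)\big).
$$
In the last identity the left side tends to $0$ and the right side to $-24/25$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cF$ is connected, Proposition~\ref{prop:red} shows that, up to additive constants, $-\widetilde J_\rho/32\pi^2\to\cH_\Ga$ in $C^1$ near $\mathcal K$. Theorem~\ref{thm:ham}--(i) gives critical points of $\widetilde J_\rho$ in $\mathcal K$, and hence solutions $W+\phi$. They satisfy \eqref{type}, by the estimates of Section~\ref{sec:ansatz}, \eqref{MT} and elliptic regularity.

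Let $g\le1$. Different critical values give different solutions. Infinitely many critical points in $\mathcal K$ give infinitely many solutions, because $\xi\mapsto W+\phi$ is an immersion. This proves (i) and (ii).

If \eqref{type} holds, then $\xi$ is a critical point of $\cH_\Ga$ by Proposition~\ref{prop:blow}--(iii) in the Appendix. So (iii) follows from Theorem~\ref{thm:ham}--(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:res}}\label{sec:res}

We truncate $J_\rho$ so that the level of a critical point determines its masses. Fix $\eta\in(0,\frac12)$ transcendental over $\mathbb Q(\ga)$, and set
$$
L=\log\rho^{-2},\qquad\Lambda_\pm=8\pi(n_\pm-\eta),\qquad M_\pm(u)=\kappa_\pm\rho^2\int_\Om e^{u/\Ga_\pm}.
$$
Let $F_\pm(s)=s$ for $s\ge\Lambda_\pm$, and $F_\pm(s)=\Lambda_\pm(1+\log(s/\Lambda_\pm))$ for $0<s\le\Lambda_\pm$. We define
$$
I_\rho(u)=\frac12\|u\|^2-\sum_\pm\Ga_\pm^2F_\pm(M_\pm(u)),\qquad c_\rho=8\pi L\sum_i\Ga_i^2 .
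$$
Then $\nabla I_\rho(u)=u-i^*[\Ga_+\mu_++\Ga_-\mu_-]$, where
\begin{equation}\label{mu}
\mu_\pm=\eps_\pm e^{u/\Ga_\pm},\qquad\la_\pm:=\int_\Om\mu_\pm=\max\{M_\pm,\Lambda_\pm\},\qquad\eps_\pm=\kappa_\pm\rho^2\frac{\la_\pm}{M_\pm}.
\end{equation}
A critical point with $M_\pm\ge\Lambda_\pm$ for both signs solves \eqref{p}. In this section constants may depend on $\eta$, but not on $\rho$. The main step is the following.

\begin{prop}\label{prop:link}
In cases \textup{(a)} and \textup{(b)}, for all small $\rho$ the functional $I_\rho$ has a critical point with $I_\rho=c_\rho+O(1)$.
\end{prop}

The proof adapts to $H_0^1(\Om)$ the linkings used for the Hamiltonian, namely rays issuing from a hole \cite{DKM} and alternating points on a line \cite{BPW,BaPi,Kuhl}. We need three lemmas.

\begin{lemma}\label{lem:PS}
For small $\rho$, if $I_\rho(u)\le2c_\rho$ and $\|\nabla I_\rho(u)\|\le1$, then $\la_\pm\le C$ and $\|u\|^2\le CL$. In particular the Palais--Smale condition holds below the level $2c_\rho$.
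\end{lemma}

\begin{proof}
Let $\la=\max\la_\pm$. Since $F_\pm(M_\pm)\le\la_\pm$, we have $\|u\|^2\le4c_\rho+C\la$. By Jensen's inequality,
$$
\int_\Om\mu_\pm\frac u{\Ga_\pm}\ge\la_\pm\log\Big(\frac1{|\Om|}\int_\Om e^{u/\Ga_\pm}\Big).
$$
The right side is at least $\la_\pm(L-C)$ if $M_\pm\ge\Lambda_\pm$, and at least $-C\|u\|$ otherwise. If $\la>8\pi N$, testing $\nabla I_\rho(u)$ with $u$ gives $\|u\|^2+C\|u\|\ge c\la L$. The two bounds follow. Bounded Palais--Smale sequences are precompact by \eqref{MT}.
\end{proof}

The next lemma is a signed version, with bounded error, of the improved inequality of Chen and Li \cite{CL}. Let $D\supset\overline\Om$ be a fixed disc and $G_D$ its Green's function.

\begin{lemma}\label{lem:MT}
Let $u\in H_0^1(\Om)$, let $A_i\subset\Om$ be at most $N+1$ sets of positive measure, and let $\Ga_i\in\{\Ga_+,\Ga_-\}$. Let $\nu_i$ be the probability density on $A_i$ proportional to $e^{u/\Ga_i}$. Then, with $C$ independent of $u$ and of the sets,
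$$
\frac12\|u\|^2\ge8\pi\sum_i\Ga_i^2\log\int_{A_i}e^{u/\Ga_i}-32\pi^2\sum_{i\ne j}\Ga_i\Ga_j\iint G_D\,\nu_i\nu_j-C.
$$
\end{lemma}

\begin{proof}
We have $\log\int_{A_i}e^{u/\Ga_i}=\Ga_i^{-1}\int u\nu_i-\int\nu_i\log\nu_i$. Completing the square in $H_0^1(D)$ gives
$$
8\pi\sum_i\Ga_i\int u\nu_i\le\frac12\|u\|^2+32\pi^2\sum_{i,j}\Ga_i\Ga_j\iint G_D\,\nu_i\nu_j .
$$
For the diagonal terms, let $v=8\pi\int G_D(\cdot,y)\nu_i(y)\,dy$. Jensen's inequality gives $\int v\nu_i-\int\nu_i\log\nu_i\le\log\int_De^v$. By \eqref{MT} in $D$ we obtain $4\pi\iint G_D\,\nu_i\nu_i\le\int\nu_i\log\nu_i+C$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $t_1<\dots<t_N$ lie in a fixed bounded interval, and let $\ell=\min(t_{i+1}-t_i)$. Then $\sum_{i<j}(-1)^{j-i}\log(t_j-t_i)\ge\log(1/\ell)-C$.
\end{lemma}

\begin{proof}
A closest pair contributes $\log(1/\ell)$. Its two interactions with any other point have opposite signs and cancel up to $\log2$. After this pair is removed the signs still alternate, so by induction the remaining sum is bounded below.
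\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
In case (a) we place the origin inside a hole and put $\vartheta_i=2\pi i/N$. In case (b) we let the signs $\sigma_i$ alternate; by symmetry we may suppose $\sigma_1=+$, that is, $m\ge n$.

\emph{Step 1: test functions.} Fix a small $r_0>0$ and let $\zeta_a(x)=\min\{2a,4\log^+(r_0/|x|)\}$. Then $\|\zeta_a\|^2=16\pi a$ and $\int_{B_{r_0}}e^{\zeta_a}=\pi r_0^2(2e^a-1)$. We define points $\xi_j(\theta)$, for $\theta$ in a torus $\mathbb T$, as follows.
\begin{enumerate}
\item[(a)] $\mathbb T=(S^1)^N$ and $\xi_j=\Xi_{\sigma_j}(\theta_j)$, where $\Xi_\pm$ are two disjoint smooth closed curves in $\Om$ winding once around $0$.
\item[(b)] $\mathbb T=(S^1)^{N-1}$, $\xi_1\in\Om$ is fixed, and $\xi_j=\xi_1+3(j-1)r_0e^{\sqrt{-1}\,\theta_j}$ for $j\ge2$.
\end{enumerate}
On $\mathbb T\times[L/2,2L]^N$ we set
$$
\Phi(\theta,a)=\sum_\pm\Ga_\pm\max_{\sigma_j=\pm}\zeta_{a_j}(\cdot-\xi_j(\theta)).
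$$
The two terms have disjoint supports. So $\frac12\|\Phi\|^2\le8\pi\sum\Ga_j^2a_j$, and $\log M_\pm(\Phi)=s_\pm+O(1)$, where $s_\pm=\max_{\sigma_j=\pm}a_j-L$. By the definition of $F_\pm$, we have $F_\pm(M_\pm)\ge8\pi n_\pm s_\pm+8\pi\eta|s_\pm|-C$. Consequently
\begin{equation}\label{upper}
I_\rho(\Phi(\theta,a))\le c_\rho+C_1-c\max_j|a_j-L| .
\end{equation}

\emph{Step 2: the constraint.} We fix $r\in(0,r_0/10)$ small, to be chosen in Step 3, and then take $\rho$ small. For $u\in H_0^1(\Om)$ and $y\in\rr^2$ let
$$
v_\pm(y)=\rho^2\int_{B_r(y)\cap\Om}e^{u/\Ga_\pm},\qquad Y_\pm=\{y:v_\pm(y)\ge r^2\}.
$$
Let $U$ be the open set of those $u$ with $\frac12\|u\|^2<c_\rho+L\min\Ga_\pm^2$ for which there are points $y_1,\dots,y_N$ satisfying $v_{\sigma_i}(y_i)>r^2$ and, for all $i$,
$$
\hbox{(a)}\ \ |\arg y_i-\vartheta_i|<1/N,\qquad\hbox{(b)}\ \ \mathrm{Re}(y_{i+1}-y_i)>100r .
$$
In both cases the $y_i$ are more than $100r$ apart. In case (a) their distances are bounded below independently of $r$ and $r_0$.

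We claim that $Y_\pm\subset\bigcup_{\sigma_i=\pm}B_{3r}(y_i)$ for $u\in U$. Otherwise, let $y_0$ be a point violating this inclusion, and apply Lemma~\ref{lem:MT} to the $N+1$ sets $B_r(y_i)\cap\Om$. Interactions between opposite signs are favourable, since $G_D\ge0$. Sets of equal sign are at distance at least $r$. We get $\frac12\|u\|^2\ge c_\rho+8\pi L\min\Ga_\pm^2-C(r)$, a contradiction.

Hence the sets $Y_i=Y_{\sigma_i}\cap B_{3r}(y_i)$ are the classes of $Y_+\cup Y_-$ under the relation $|y-y'|<10r$. Neither they nor their labels depend on the choice of the $y_i$. Let $x_i(u)$ be the barycentre of the density $v_{\sigma_i}-r^2$ on $Y_i$, and let $\alpha_i(u)=\max_{Y_i}\log v_{\sigma_i}$. These functions are continuous on $U$, because the same points $y_i$ serve for all nearby $u$. We define on $U$
$$
\hbox{(a)}\ \ \Psi=\big((\arg x_i-\vartheta_i)_i,(\alpha_i)_i\big),\qquad
\hbox{(b)}\ \ \Psi=\big((\mathrm{Im}(x_{i+1}-x_i))_i,(\alpha_i)_i\big).
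$$
The target of $\Psi$ has the same dimension as the domain of $\Phi$. Let $\Sigma=\Psi^{-1}(0)$.

\emph{Step 3: $I_\rho\ge c_\rho-C_2$ on $\Sigma$, and $\Sigma\cap\{I_\rho\le c_\rho+C_1\}$ is closed in $H_0^1(\Om)$.} The constants in this step are independent of $r$. For $u\in\Sigma$ we have $\max v_\pm=1$ and $|Y_\pm|\le9\pi Nr^2$. Therefore
$$
1\le\rho^2\int_\Om e^{u/\Ga_\pm}=\frac1{\pi r^2}\int_{\rr^2}v_\pm\le C,
$$
and $I_\rho(u)=\frac12\|u\|^2+O(1)$. Choose $y_i'\in Y_i$ with $v_{\sigma_i}(y_i')=1$, and apply Lemma~\ref{lem:MT} to the sets $B_r(y_i')\cap\Om\subset B_{7r}(x_i)$. Since $|x_i-x_j|\ge94r$, we obtain
$$
I_\rho(u)\ge c_\rho+16\pi\sum_{i\ne j}\Ga_i\Ga_j\log|x_i-x_j|-C.
$$
In case (a) the sum is bounded. In case (b) the points alternate along a horizontal line, and Lemma~\ref{lem:alt} gives $I_\rho(u)\ge c_\rho+32\pi\log(1/\ell)-C$, where $\ell=\min|x_{i+1}-x_i|$. This proves the lower bound.

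If moreover $I_\rho(u)\le c_\rho+C_1$, then $\frac12\|u\|^2\le c_\rho+C$, and in case (b) $\ell\ge c$. We fix $r$ much smaller than this $c$. Then, along a convergent sequence of such $u$, the points $y_i'$ subconverge to points which show that the limit belongs to $U$. Closedness follows from the continuity of $\Psi$.

\emph{Step 4: $\Psi\circ\Phi$ has non-zero degree.} For $u=\Phi(\theta,a)$ we have $v_\pm\le C(r)\rho^2<r^2$ outside $\bigcup_{\sigma_j=\pm}B_{2r}(\xi_j)$. So, if $u\in U$, there is a sign-preserving permutation $\varpi$ with $Y_i\subset B_{2r}(\xi_{\varpi(i)})$. The functions $\zeta_{a_j}(\cdot-\xi_j)$ then have disjoint supports; in case (a) this is because $r_0$ is small. By radial symmetry,
$$
x_i=\xi_{\varpi(i)},\qquad\alpha_i=\beta(a_{\varpi(i)}),\qquad\beta(a):=\log\Big(\rho^2\int_{B_r}e^{\zeta_a}\Big).
$$
The function $\beta$ is strictly increasing and vanishes at some $a^*=L+O(1)$. Thus the zeros of $\Psi\circ\Phi$ are exactly the points where all $a_j=a^*$ and, for some such $\varpi$, the points $\xi_{\varpi(i)}$ satisfy the constraint on the positions.

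In case (a), $\varpi$ permutes both the angles and the amplitudes. As the curves wind once around $0$, each $\varpi$ contributes $(\mathrm{sgn}\,\varpi)^2=1$. The degree is $m!\,n!$.

In case (b), the zeros have $\theta_j\in\{0,\pi\}$, and the signs alternate from left to right, starting with $+$. The permutation $\varpi$ acts with determinant $\mathrm{sgn}\,\varpi$ on the amplitudes, and also on the heights $(\mathrm{Im}\,\xi_j)_j\in\rr^N/\rr(1,\dots,1)$. So the local degree is $\prod_j\cos\theta_j$. Each $\xi_j$ lies to the left or to the right of all the preceding points. For even $j<N$, the point $\xi_j$ may lie on either side, and $\xi_{j+1}$ must lie on the same side. If $N$ is even, $\xi_N$ must lie on the right. Hence all local degrees are $+1$, and the degree is $2^{\lfloor(N-1)/2\rfloor}$.

\emph{Step 5: conclusion.} Suppose that $I_\rho$ has no critical value in $[c_\rho-C_2-1,c_\rho+C_1]$. By Lemma~\ref{lem:PS} and \eqref{upper}, there is a homotopy $\Phi_s$, $s\in[0,1]$, along which $I_\rho$ does not increase, with $\Phi_0=\Phi$ and $I_\rho\circ\Phi_1<c_\rho-C_2$. Consider the open set of those $(s,\theta,a)$ with $\Phi_s(\theta,a)\in U$. By Step 3, the zeros of $\Psi\circ\Phi_s$ in this set form a compact set, and there are none with $s=1$. By \eqref{upper}, there are none with $a$ on the boundary of the cube. This contradicts Step 4 and the homotopy invariance of the degree.
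\end{proof}

To prove genericity, we call $\Om$ \emph{$N$-exceptional} if there are non-zero integers $q_1,\dots,q_k$ with $\sum q_j^2=N$ and $|q_1|\ge2$, and a point $\xi\in\cF_k\Om$, such that
\begin{equation}\label{exc}
\partial_zR_j(\xi_j)=0\quad(j=1,\dots,k),\qquad\partial_z^3R_1(\xi_1)=0 .
\end{equation}
Here the $R_j$ are formed with the strengths $q_j$.

\begin{lemma}\label{lem:gen}
Let $\varphi(z)=z+p(z)$. For almost every small complex polynomial $p$ of degree less than $5N$, the domain $\varphi(\Om)$ is not $N$-exceptional. The domains which are $N$-exceptional for some $N$ form a meagre set.
\end{lemma}

\begin{proof}
Fix one of the finitely many vectors $q$. By conformal invariance, the functions $\widetilde R_j$ associated with $\varphi(\Om)$ and the points $\varphi(\xi_j)$ satisfy
$$
\widetilde R_j(\varphi(z))=R_j(z)+\frac{q_j}{2\pi}\log\Big|\frac{\varphi(z)-\varphi(\xi_j)}{z-\xi_j}\Big|.
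$$
Hence, for $l=1,2,3$, the number $\partial_z^l\widetilde R_j(\varphi(\xi_j))$ is a non-zero multiple of $\varphi^{(l+1)}(\xi_j)$ plus a term independent of this derivative; the coefficient and the remaining term depend only on $\xi$ and on lower derivatives of $\varphi$ at $\xi_j$. By Hermite interpolation, the derivatives of $p$ of order at most $4$ at the points $\xi_j$ can be varied independently. So \eqref{exc} for $\varphi(\Om)$ defines a submanifold of real codimension $2k+2$ in the space of pairs $(\xi,p)$. As $\xi$ has $2k$ real components, the projection of this submanifold to the space of polynomials has measure zero.

For each integer $l$, the set of domains admitting a solution of \eqref{exc} with $d(\xi)\ge1/l$ is closed. We have just shown that it has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Proof of (i). Let $u_\rho$ be given by Proposition~\ref{prop:link}, and take any sequence $\rho\to0$. By Lemma~\ref{lem:PS} we may apply Proposition~\ref{prop:blow} of the Appendix. From \eqref{mu},
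$$
F_\pm(M_\pm)=\la_\pm\big(1+\log(M_\pm/\la_\pm)\big)=\la_\pm\log(1/\eps_\pm)-\la_\pm L+O(1).
$$
So Proposition~\ref{prop:blow}--(ii) gives $I_\rho(u_\rho)=L\sum_\pm\Ga_\pm^2\la_\pm+o(L)$. Comparing with $c_\rho$, we find
\begin{equation}\label{sum}
\sum_\pm\Ga_\pm^2\la_\pm\to8\pi\sum_\pm\Ga_\pm^2n_\pm .
\end{equation}
Along a subsequence, each sign falls into one of two cases. Either $M_\pm<\Lambda_\pm$, and then $\la_\pm/8\pi=n_\pm-\eta$. Or $M_\pm\ge\Lambda_\pm$, and then $\eps_\pm=\kappa_\pm\rho^2\to0$, so that $\lim\la_\pm/8\pi$ is algebraic over $\mathbb Q(\ga)$ by Proposition~\ref{prop:blow}--(i). If the first case occurred for one or both signs, \eqref{sum} would make $\eta$ algebraic over $\mathbb Q(\ga)$.

Thus $u_\rho$ solves \eqref{p} for all small $\rho$. By \eqref{sum} and $M_\pm\ge\Lambda_\pm$, we have $\limsup|M_\pm-8\pi n_\pm|\le C\eta$, with $C$ depending only on $\ga$. A diagonal choice $\eta=\eta(\rho)\to0$ proves the convergence of the masses. The solutions change sign, since both $\int e^{u_\rho}$ and $\int e^{-\ga u_\rho}$ diverge.

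Proof of (ii). This follows from (i) and Proposition~\ref{prop:blow}.

Proof of (iii). If $\Om$ is not $N$-exceptional, Proposition~\ref{prop:blow}--(iii) forces $q_j=\pm1$ for all $j$. By (ii), $m$ of the $q_j$ equal $1$ and $n$ equal $-1$, so \eqref{type} holds. We conclude by Lemma~\ref{lem:gen}.
\end{proof}

\section{Appendix}

We analyse a sequence of solutions of
\begin{equation}\label{seq}
-\Delta u=\om:=\Ga_+\mu_++\Ga_-\mu_-\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om,
\end{equation}
where $\mu_\pm=\eps_\pm e^{u/\Ga_\pm}$, $\eps_\pm>0$ and $\la_\pm=\int\mu_\pm\le C$. We omit the index of the sequence and identify densities with measures. Put $\mu=\Ga_+^2\mu_++\Ga_-^2\mu_-$, so that $\nabla\mu=\om\nabla u$. The sequence is bounded in $W^{1,p}_0$ for $p<2$, and $\eps_\pm\le C$ by Jensen's inequality.

\begin{prop}\label{prop:blow}
Along a subsequence there is a finite set $S=\{\xi_j\}\subset\Om$ such that $u\to u_0$ in $C^\infty_{\rm loc}(\overline\Om\setminus S)$ and $\mu_\pm\rightharpoonup r_\pm+8\pi\sum_jb_\pm^j\de_{\xi_j}$. Here $r_\pm\in L^1$, and $r_\pm=0$ if $\eps_\pm\to0$. The numbers $q_j=\Ga_+b_+^j+\Ga_-b_-^j$ are non-zero, and the following hold.
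\begin{enumerate}
\item[(i)] The $b_\pm^j$ are algebraic over $\mathbb Q(\ga)$. If $\ga=1$, then $q_j\in\mathbb Z$ and $b_\pm^j=q_j(q_j\pm1)/2$.
\item[(ii)] If $\|u\|^2\le CL$ with $L\to\infty$, then $\frac12\|u\|^2=\sum_\pm\Ga_\pm^2\la_\pm\log(1/\eps_\pm)+o(L)$.
\item[(iii)] If $\eps_+,\eps_-\to0$, then $u_0=8\pi\sum q_jG(\cdot,\xi_j)$ and $\xi$ is a critical point of $\cH_q$. If moreover $\ga=1$ and $|q_j|\ge2$, then $\partial_z^3R_j(\xi_j)=0$.
\end{enumerate}
\end{prop}

Several ingredients are known, and we reprove them in the form needed here. The symmetrization in Lemma~\ref{lem:poh} follows \cite{OS}. The quantization for $\ga=1$ is due to Jost, Wang, Ye and Zhou \cite{JWYZ}; see also \cite{JWY}. For the exclusion of boundary blow-up see \cite{JY} and its references. The flat connection and the conservation laws used below are classical for the sinh-Gordon equation.

\begin{lemma}\label{lem:reg}
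There is $\eps_0>0$ such that, if $B_t(x)\subset\Om$ and $\mu(B_t(x))\le\eps_0$, then $t^2\mu+t|\nabla u|\le C$ on $B_{t/8}(x)$.
\end{lemma}

\begin{proof}
Green's formula gives $|\nabla u(y)|\le C\int\mu(y')|y-y'|^{-1}dy'$, whence $\|\nabla u\|_{L^1(B_t)}\le Ct$. Rescale to $t=1$, and write $u=v+k$ with $k$ harmonic and $v=0$ on $\partial B_1$. Then $\nabla k$ is bounded on $B_{1/2}$, so there $\mu_\pm=c_\pm e^{v/\Ga_\pm+O(1)}$, with constants $c_\pm\le C$ by Jensen's inequality. The Brezis--Merle inequality \cite{BM} states that $\int e^{2\pi|v|/\|\Delta v\|_1}\le C$. For small $\eps_0$ it bounds $\mu$ in $L^2(B_{1/2})$. Hence $v$ and $\mu$ are bounded on $B_{1/4}$, and the gradient bound follows from the first inequality.
\end{proof}

\begin{lemma}\label{lem:poh}
For $x$ in a compact subset of $\Om$, small $t$, $T\ge4$ and $B_t=B_t(x)$,
$$
\big|\om(B_t)^2-8\pi\mu(B_t)\big|\le C\big(\mu(B_{Tt}\setminus B_t)+T^{-1}+t\big).
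$$
\end{lemma}

\begin{proof}
Let $\varphi(y)=(y-x)\chi(|y-x|/t)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By Green's formula and symmetrization,
\begin{align*}
\int\mu\Div\varphi&=-\int\om\,\varphi\cdot\nabla u\\
&=\frac1{4\pi}\iint\frac{(\varphi(y)-\varphi(y'))\cdot(y-y')}{|y-y'|^2}\,\om(y)\om(y')\,dy\,dy'+O(t).
\end{align*}
The kernel is bounded, equals $1$ on $B_t\times B_t$, and is $O(1/T)$ if $y$ or $y'$ lies outside $B_{Tt}$. Since $\Div\varphi=2$ on $B_t$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blow}]
Let $S\subset\overline\Om$ be the finite set where the weak limit of $\mu$ has an atom of mass at least $\eps_0$. Near any other point, including a boundary point, we split $u=v+k$ as in Lemma~\ref{lem:reg}. The harmonic part is bounded in $L^1$ and vanishes on $\partial\Om$, so it is locally bounded. The Brezis--Merle inequality then bounds $u$ locally. This gives the stated convergences, with $r_\pm=(\lim\eps_\pm)e^{u_0/\Ga_\pm}$.

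Suppose that $x_0\in S\cap\partial\Om$. Boundary atoms do not contribute to Green's formula for $u_0$. So $\Delta u_0\in L^1$ near $x_0$, and by the Brezis--Merle inequality $u_0$ is $C^1$ up to the boundary there. Flattening $\partial\Om$ conformally and pulling back the dilation field, we get a holomorphic vector field $\varphi$ near $x_0$ in $\Om$, smooth up to $\partial\Om$ and tangent to it, with $\varphi(x_0)=0$ and $\varphi'(x_0)=1$. It satisfies
$$
\Div\Big((\varphi\cdot\nabla u)\nabla u-\frac12|\nabla u|^2\varphi+\mu\varphi\Big)=\mu\Div\varphi .
$$
We integrate over $\Om\cap B_t(x_0)$. There is no flux through $\partial\Om$, so $\limsup\mu(\Om\cap B_t(x_0))=O(t^2)$, a contradiction. Thus $S\subset\Om$.

Proof of (i). Call $(b_+,b_-)\ne(0,0)$ a \emph{local mass} if, along a subsequence, there are points $x$ tending to $S$ and radii $t\to0$ such that
$$
\mu_\pm(B_t(x))\to8\pi b_\pm,\qquad\mu\big(B_{Tt}(x)\setminus B_{t/T}(x)\big)\to0\quad\hbox{for every }T.
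$$
By a diagonal argument, each atom of the limit of $(\mu_+,\mu_-)$, or of a blow-up of these measures, is $8\pi$ times a local mass. By Lemma~\ref{lem:poh}, $q=\Ga_+b_++\Ga_-b_-$ satisfies
\begin{equation}\label{quad}
q^2=\Ga_+^2b_++\Ga_-^2b_- .
\end{equation}
In particular $q\ne0$ and $q^2\ge\max\{q,-q/\ga\}$. So one of the two numbers $q/\Ga_\pm$ is at least $1$, and the other is negative.

Fix a small $\eps'\in(0,\eps_0/2)$ depending only on $\ga$. We prove that local masses are algebraic by induction on $M=8\pi q^2$, in steps of size $\eps'$. There is no local mass with $M\le2\eps'$. Given a local mass, choose a closed ball $B_s(y)$ of least radius with centre in $\overline{B_t(x)}$ and $\mu(B_s(y))\ge M-\eps'$. Then $s=o(t)$ and $|y-x|=o(t)$. Hence $\mu(B_{2t}(y)\setminus B_s(y))\le\eps'+o(1)$.

By Lemma~\ref{lem:reg}, $\varrho^2\mu+\varrho|\nabla u|\le C$ on $\partial B_\varrho(y)$ for $2s\le\varrho\le t$. The mean of $\log(\varrho^2\mu_\pm)$ over this circle has derivative
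$$
2-\frac{\om(B_\varrho(y))}{2\pi\Ga_\pm}=2-\frac{4q}{\Ga_\pm}+O(\eps')
$$
with respect to $\log\varrho$. This is at most $-1$ throughout, or at least $1$ throughout. It follows that $\varrho^2\mu\le C(s/\varrho+\varrho/t)$, and so $\mu(B_t(y)\setminus B_{Ts}(y))\le C/T+o(1)$. Therefore the rescaled measures $s^2\mu_\pm(y+s\,\cdot)$ subconverge to measures on $\rr^2$ of total mass exactly $8\pi b_\pm$.

By the minimality of $s$, each atom of the limit has $\mu$-mass at most $M-\eps'$. So its local mass is algebraic, by induction. By Lemma~\ref{lem:reg} there are finitely many atoms, and away from them the rescaled densities and the gradients of their logarithms are locally bounded. Since $\mu_+^\ga\mu_-=\eps_+^\ga\eps_-\le C$ and $s\to0$, at least one of the two rescaled densities tends to zero there. The corresponding $b_\pm$ is a finite sum of algebraic numbers, and the other one is algebraic by \eqref{quad}.

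Now let $\ga=1$. Consider the $\mathfrak{su}(2)$-valued form
$$
A=\begin{pmatrix}\alpha&\beta\\-\bar\beta&-\alpha\end{pmatrix},\qquad\alpha=\frac14(u_z\,dz-u_{\bar z}\,d\bar z),\qquad\beta=\frac{\sqrt{\mu_+}\,dz+\sqrt{\mu_-}\,d\bar z}{\sqrt8}.
$$
By \eqref{seq}, $dA+A\wedge A=0$. So the holonomy of $A$ around $\partial B_t(\xi_j)$ is trivial. Comparing it with the holonomy of the diagonal part by Duhamel's formula, we get
$$
\big|e^{\sqrt{-1}\,\om(B_t)/4}-1\big|\le\frac12\int_{\partial B_t}\sqrt\mu\le C\Big(t\int_{\partial B_t}\mu\Big)^{1/2}.
$$
We pass to the limit along the sequence. Since $r_\pm\in L^1$, we can then let $t\to0$ along radii for which the right side tends to zero. We obtain $q_j\in\mathbb Z$, and \eqref{quad} gives the values of $b_\pm^j$.

Proof of (ii). Let $\mathcal S=\int\mu\log^+\mu$. Multiplying \eqref{seq} by $u$ gives
$$
\|u\|^2=\sum_\pm\Ga_\pm^2\int\mu_\pm\log\frac{\mu_\pm}{\eps_\pm}=\mathcal S+\sum_\pm\Ga_\pm^2\la_\pm\log\frac1{\eps_\pm}+O(1).
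$$
It therefore suffices to prove that $\|u\|^2=2\mathcal S+o(L)$. Put
$$
e(t)=\int\om(B_t(x))\,\om(x)\,dx,\qquad s(t)=\mu(\{\mu>t^{-2}\}).
$$
Since $\mu$ is bounded near $\partial\Om$, Green's formula and Fubini's theorem give
$$
\|u\|^2=\frac1{2\pi}\int_0^1e(t)\frac{dt}t+O(1),\qquad\mathcal S=2\int_0^1s(t)\frac{dt}t .
$$
By \eqref{MT}, $\|\mu\|_2\le e^{CL}$. Splitting Green's formula at the distance $e^{-2CL}$ yields $\|u\|_\infty=O(L)$. So $\mu\le e^{C'L}$, and the range $t<e^{-C'L}$ contributes $O(1)$ to both integrals. As $e(t)$ and $s(t)$ are bounded, it is enough to establish the following.

\emph{Claim: for every large $T$, we have $e(t)=8\pi s(t)+O(1/T)$ for all $t\in(0,1)$ outside a set of $dt/t$-measure at most $C(T)$.}

Let $k(x,t)=\mu(B_{Tt}(x)\setminus B_{t/T}(x))$. Then $\iint k\,\mu\,dx\,dt/t\le C\log T$. So, outside a set of measure $C(T)$, we have $t<T^{-2}$ and $\int k(x,t)\mu(x)\,dx\le T^{-2}$. For such $t$, the set $\Om_t=\{x:k(x,t)\le1/T\}$ satisfies $\mu(\Om\setminus\Om_t)\le1/T$.

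Take a maximal family of points $x_j\in\Om_t$ such that the balls $B_t(x_j)$ are disjoint and $\mu(B_t(x_j))\ge\eps_0/2$. Their number is bounded, and they lie near $S$. If $x\in\Om_t\setminus\bigcup B_{2t}(x_j)$, then $\mu(B_t(x))<\eps_0/2$. As $\eps_0$ is small, Lemma~\ref{lem:poh} improves this to $\mu(B_t(x))\le C/T$. Lemma~\ref{lem:reg} on $B_{Tt}(x)$ gives $\mu(x)\le t^{-2}$. Both conclusions are trivial away from $S$, where $\mu$ is bounded.

The annuli $B_{2t}(x_j)\setminus B_{t/T}(x_j)$ have mass at most $1/T$. For $x\in B_{t/T}(x_j)$ we have $\om(B_t(x))=\om(B_t(x_j))+O(1/T)$. The set $\{\mu\le t^{-2}\}\cap B_{t/T}(x_j)$ has mass at most $\pi/T^2$. Altogether,
$$
e(t)=\sum_j\om(B_t(x_j))^2+O(1/T),\qquad s(t)=\sum_j\mu(B_t(x_j))+O(1/T),
$$
and the Claim follows from Lemma~\ref{lem:poh}.

Proof of (iii). The formula for $u_0$ holds because $r_\pm=0$. By \eqref{seq}, the form $u_z^2\,dz-\frac12\mu\,d\bar z$ is closed. If $\ga=1$, then also $\om_z=\mu u_z$, and the form
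$$
\Big(u_{zz}^2+\frac14u_z^4\Big)dz-\frac14\mu u_z^2\,d\bar z
$$
is closed too. We integrate these forms over a small circle around $\xi_j$ and pass to the limit. It follows that $u_{0,z}^2$ has zero residue at $\xi_j$, and so does $u_{0,zz}^2+\frac14u_{0,z}^4$ if $\ga=1$. With the origin at $\xi_j$,
$$
u_{0,z}=-\frac{2q_j}z+a_0+a_1z+a_2z^2+\dots,\qquad a_l=\frac{8\pi}{l!}\partial_z^{l+1}R_j(\xi_j).
$$
The first residue is $-4q_ja_0$. Hence $a_0=0$, which means that $\nabla_{\xi_j}\cH_q=0$. The second residue is then $8q_j(1-q_j^2)a_2$. Hence $a_2=0$ if $|q_j|\ge2$.
\end{proof}

\end{document}
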